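\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{proposition}[lemma]{Proposition}

\DeclareMathOperator{\poly}{poly}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Tur\'an Problem for Edge-Disjoint Copies\\ and the Limits of Asymmetric Removal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $n$-vertex graph that is $\varepsilon$-far from being triangle-free may have very few triangles, but it always has $\poly(\varepsilon)n^5$ pentagons. Gishboliner, Shapira and Wigderson asked whether every triangle-free tripartite graph is abundant in this sense, and gave a negative answer assuming Ruzsa's genus conjecture. We settle the problem unconditionally. We do so by solving a generalized Tur\'an problem: for every $k$-uniform hypergraph $F$ that is not $k$-partite, there are hypergraphs $H$ of bounded degree and arbitrarily large girth, homomorphic to $F$, such that an $n$-vertex $H$-free hypergraph can have $n^{k-o(1)}$ edge-disjoint copies of $F$.

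For graphs we also identify a sharp obstruction to abundance. Write $\theta$ for the Lov\'asz number of the complement. We show that for every non-bipartite $F$, the supremum of $\theta(H)$ over all $F$-abundant graphs $H$ equals $\theta(F)$, and that it is never attained. This gives an explicit counterexample to the original question on $57$ vertices.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Background and the Main Result}

The generalized Tur\'an number $\ex(n,F,H)$, studied systematically by Alon and Shikhelman \cite{AS}, is the largest number of copies\footnote{Copies are not required to be induced. We write $v(F)$ and $e(F)$ for the numbers of vertices and edges of $F$.} of $F$ in an $n$-vertex graph with no copy of $H$. Bollob\'as and Gy\H{o}ri \cite{BG} proved that $\ex(n,K_3,C_5)=\Theta(n^{3/2})$, and Gy\H{o}ri and Li \cite{GL} showed that $\ex(n,K_3,C_{2\ell+1})=O(n^{1+1/\ell})$ for every fixed $\ell\ge2$. Gishboliner and Shapira \cite{GS} found the order of magnitude of $\ex(n,C_k,C_\ell)$ for all $k\geq4$, and discovered that estimates of this type control the bounds in removal lemmas. In their argument, a sample of polynomial size from a graph that is far from bipartite has so many copies of a short odd cycle that a Tur\'an bound forces a longer one.

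We also relate a question on removal lemmas to a generalized Tur\'an problem, and ask how far the phenomenon extends beyond cycles. Being far from $F$-free amounts to having many edge-disjoint copies of $F$, so the relevant quantity is the following one. For $k$-uniform hypergraphs ($k$-graphs for short) $F$ and $H$, let
$$
\ex^*(n,F,H)=\text{the largest number of edge-disjoint copies of $F$ in an $n$-vertex $H$-free $k$-graph.}
$$
If $H$ is not homomorphic to $F$, then blow-ups of $F$ show that $\ex^*(n,F,H)=\Theta(n^k)$. Otherwise, the removal lemma gives $\ex^*(n,F,H)=o(n^k)$, and the question is whether one saves a power of $n$. The bounds above show that one does when $F$ is a triangle and $H$ is a longer odd cycle. Ruzsa and Szemer\'edi \cite{RS} showed that one does not when $F$ is a triangle and $H$ consists of two triangles sharing an edge. It is tempting to blame this on the short cycles of $H$. Our main result shows that no assumption on the girth\footnote{A $k$-graph has girth greater than $g$ if its vertex--edge incidence graph has no cycle of length at most $2g$. For $k=2$ this is the usual notion.} of $H$ guarantees a power saving.

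\begin{theorem}\label{thm:main}
Let $k\ge2$ and let $F$ be a $k$-graph that is not $k$-partite. There are constants $c=c(F)$ and $\Delta=\Delta(F)$ such that for every $g$ there is a $k$-graph $H$, homomorphic to $F$, with girth greater than $g$ and maximum degree at most $\Delta$, which satisfies
$$
\ex^*(n,F,H)\ \ge\ n^k e^{-c\sqrt{\log n}}
$$
for all sufficiently large $n$.
\end{theorem}

The assumption on $F$ is necessary. If $F$ is $k$-partite then so is $H$, and by a theorem of Erd\H{o}s \cite{Erdos} an $H$-free $k$-graph has only $O(n^{k-\gamma})$ edges for some $\gamma>0$.

\subsection{Asymmetric Removal Lemmas}\label{subsec:removal}

An $n$-vertex $k$-graph is \emph{$\varepsilon$-far from being $F$-free} if at least $\varepsilon n^k$ edges must be deleted in order to destroy all copies of $F$. By the removal lemma, such a $k$-graph has $\delta(\varepsilon)n^{v(F)}$ copies of $F$. The dependence of $\delta$ on $\varepsilon$ is polynomial exactly when $F$ is $k$-partite. This was proved for graphs by Alon \cite{Alon}, extending \cite{RS}, and for hypergraphs in \cite{GShyp}; see \cite{Survey} for a survey.

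Much better bounds can hold if one looks for copies of something other than $F$. Improving a result of Csaba \cite{Csaba}, Gishboliner, Shapira and Wigderson \cite{GSW} proved that a graph which is $\varepsilon$-far from being triangle-free has $\poly(\varepsilon)n^5$ copies of $C_5$. Following them, we say that $H$ is \emph{$F$-abundant} if there is a constant $C$ such that for all $0<\varepsilon\le1/2$ and $n\ge n_0(\varepsilon)$, every $n$-vertex $k$-graph that is $\varepsilon$-far from being $F$-free has at least $\varepsilon^{C}n^{v(H)}$ copies of $H$.

A $K_3$-abundant graph must be tripartite and triangle-free, and \cite{GSW} asked whether these two conditions suffice. They showed that the answer is negative \emph{if} one assumes Ruzsa's genus conjecture \cite{Ruzsa}, a long-standing open problem on sets of integers with no solutions to linear equations. They could dispense with the conjecture for larger cliques, but the case of the triangle was left open. Later, Gir\~ao, Hurley, Illingworth and Michel \cite{GHIM} found large families of abundant graphs, including $K_t$-abundant graphs of chromatic number $t$ for every $t\ge4$. Abundance of hypergraphs is studied in \cite{SWYZ}. Theorem \ref{thm:main} answers the question of \cite{GSW} unconditionally, and does so for every $F$.

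\begin{theorem}\label{thm:abundance}
Let $F$ be a $k$-graph that is not $k$-partite. For every $g$ there is a $k$-graph $H$, homomorphic to $F$ and of girth greater than $g$, that is not $F$-abundant. In fact, there is $c>0$ such that for every small enough $\varepsilon$ there are arbitrarily large $n$-vertex $k$-graphs that are $\varepsilon$-far from being $F$-free and have at most $\varepsilon^{c\log(1/\varepsilon)}n^{v(H)}$ copies of $H$.

In particular, there are tripartite graphs of arbitrarily large girth that are not $K_3$-abundant.
\end{theorem}

Let us explain, for $F=K_3$, how the conjecture is avoided. The Ruzsa--Szemer\'edi graph has three parts, each a box in $\Z^d$. It is the union of the triangles $x,\,x+a,\,x+2a$, where $a$ ranges over Behrend's set \cite{Behrend}, which lies on a sphere. The standard analysis turns each cycle of $H$ into a linear equation in the vectors $a$. It succeeds when all coefficients but one have the same sign, and this happens only if the cycle is a triangle. We use all edges of $H$ at once instead. Suppose that $H$ has parts $V_1,V_2,V_3$, and that each vertex has $D$ neighbours in each of the other two parts. For a map $x\colon V(H)\to\R^d$ put
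$$
Q(x)=2\sum_{uv\in E(V_1,V_2)}|x_u-x_v|^2+2\sum_{uv\in E(V_2,V_3)}|x_u-x_v|^2-\sum_{uv\in E(V_1,V_3)}|x_u-x_v|^2 .
$$
The three kinds of edges have lengths in the ratio $1:1:2$, so $Q$ vanishes on every copy of $H$ that respects the parts. But if the three bipartite graphs forming $H$ are good expanders, then $Q$ is positive semidefinite, and $Q(x)=0$ forces $x$ to be constant on each $V_i$. Hence there is no such copy. Expansion, unlike the presence of a triangle, is compatible with large girth. The use of a positive semidefinite form to prove that a configuration is rigid comes from Connelly's work on frameworks \cite{Connelly}.

\subsection{A Sharp Obstruction to Abundance}\label{subsec:theta}

For graphs, the same idea leads to a general criterion. Let $\theta(G)=\vartheta(\overline G)$ be the Lov\'asz number \cite{Lovasz} of the complement of $G$. It lies between the clique number and the chromatic number of $G$, so $\theta(K_t)=t$.

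\begin{theorem}\label{thm:theta}
Let $F$ be a non-bipartite graph.
\begin{enumerate}
\item If $\theta(H)\ge\theta(F)$ then $H$ is not $F$-abundant. In fact, there is $c>0$ such that for every small enough $\varepsilon$ and every $n\ge n_0(\varepsilon)$, some $n$-vertex graph is $\varepsilon$-far from being $F$-free and has at most $\varepsilon^{c\log(1/\varepsilon)}n^{v(H)}$ copies of $H$.
\item For every $\delta>0$ there is an $F$-abundant graph $H$ with $\theta(H)>\theta(F)-\delta$.
\end{enumerate}
\end{theorem}

The case $H=F$ of Item 1 is the lower bound of Alon \cite{Alon}. The case $F=K_t$ of Item 2 strengthens the result of \cite{GHIM} quoted above, since $\theta(H)>t-1$ implies $\chi(H)\ge t$. Item 1 also provides a small explicit answer to the question of \cite{GSW}.

\begin{proposition}\label{prop:Perkel}
The Perkel graph, which is triangle-free, tripartite and has $57$ vertices, is not $K_3$-abundant.
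\end{proposition}

We do not obtain a full characterization of the $F$-abundant graphs, and Ruzsa's conjecture itself is not decided by our results.

\paragraph{Paper organization:}
Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Theorem \ref{thm:abundance} is deduced from it in Section \ref{sec:app}. The key step is Lemma \ref{lem:key}, which supplies the hypergraph $H$. Its proof is given in Section \ref{sec:key} and relies on two known facts about random lifts. Section \ref{sec:upper} contains the proofs of Item 1 of Theorem \ref{thm:theta} and of Proposition \ref{prop:Perkel}. Item 2 is proved in Section \ref{sec:lower}. All logarithms are natural, and we do not try to optimize constants.

\section{Proof of the Main Result}\label{sec:main}

\subsection{Preliminary Lemmas}

The \emph{shadow} $\partial F$ of a $k$-graph $F$ is the graph on $V(F)$ in which two vertices are adjacent if they lie in a common edge of $F$. Thus $F$ is $k$-partite if and only if $\chi(\partial F)\le k$. A graph $K$ is a \emph{core} if every homomorphism $K\to K$ is an automorphism. Note that a core with at least one edge has no isolated vertices.

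A \emph{stress} of a graph $K$ is a non-zero positive semidefinite matrix $\Omega$, indexed by $V(K)$, such that $\Omega_{ij}=0$ whenever $i,j$ are distinct and non-adjacent. Every stress satisfies
\begin{equation}\label{eq:psd}
|\Omega_{ij}|\le\sqrt{\Omega_{ii}\Omega_{jj}}\,,
\end{equation}
and so it has a positive diagonal entry.

The following key lemma, proved in Section \ref{sec:key}, gives sparse hypergraphs that are rigid both combinatorially and geometrically.

\begin{lemma}\label{lem:key}
Let $F$ be a $k$-graph, and let $K$ be an induced subgraph of $\partial F$ which is a core with at least one edge. There is $\Delta=\Delta(F)$ such that for every $g$ there is a $k$-graph $H$, with girth greater than $g$ and maximum degree at most $\Delta$, and a partition $V(H)=\bigcup_{i\in V(F)}V_i$, with the following properties.
\begin{enumerate}
\item Each $V_i$ has more than $v(F)$ vertices, and mapping $V_i$ to $i$ is a homomorphism $H\to F$.
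\item For every homomorphism $\psi\colon\partial H\to K$ there is an automorphism $\alpha$ of $K$ such that $\psi(w)=\alpha(i)$ for all $i\in V(K)$ and $w\in V_i$.
\item Let $\Omega$ be a stress of $K$, and let $\Gamma$ be a symmetric matrix with $\sum_{i,j}\Omega_{ij}\Gamma_{ij}=0$. Suppose that $x\colon V(H)\to\R^d$ satisfies $\ip{x(w)}{x(w')}=\Gamma_{ij}$ whenever $i,j\in V(K)$ and the (not necessarily distinct) vertices $w\in V_i$, $w'\in V_j$ lie in a common edge of $H$. Then $x$ is constant on one of the sets $V_i$.
\end{enumerate}
\end{lemma}

The next lemma provides the stress. Its division into two cases, a clique or a long induced cycle, follows \cite{GShyp}.

\begin{lemma}\label{lem:vectors}
Let $k\ge2$ and let $K$ be a graph with $\chi(K)>k$. Then there are vectors $v_i\in\Z^k$, $i\in V(K)$, and a stress $\Omega$ of $K$ such that
\begin{enumerate}
\item the vectors of every $k$-clique of $K$ are linearly independent;
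\item $\sum_j\Omega_{ij}v_j=0$ for every $i\in V(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Label the vertices of $K$ by $1,\dots,v(K)$. Suppose first that $K$ has a clique on $k+1$ vertices. Put $v_i=(1,i,\dots,i^{k-1})$, so that any $k$ of the vectors are independent. There is a non-zero vector $a\in\R^{V(K)}$, supported on the clique, with $\sum_i a_iv_i=0$. We take $\Omega=aa^{T}$.

Otherwise, the chromatic number of $K$ exceeds its clique number. Chordal graphs are perfect, so $K$ has an induced cycle of length $\ell\ge4$. We may assume that this cycle is $1,2,\dots,\ell$. Put $v_i=(1,i,0,\dots,0)$ for $i\le\ell$. Choose the remaining vectors one by one, each outside all subspaces spanned by at most $k-1$ earlier vectors. A clique contains at most two vertices of the cycle, so Item 1 holds. Let $\Omega$ be the symmetric matrix of the quadratic form
$$
q(y)=(\ell-1)\sum_{i=1}^{\ell-1}(y_{i+1}-y_i)^2-(y_\ell-y_1)^2 .
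$$
This form is non-zero, and it is non-negative by the Cauchy--Schwarz inequality, so $\Omega$ is a stress. If $y_1,\dots,y_\ell$ is an arithmetic progression then $q(y)=0$, and hence $\Omega y=0$. This applies to each of the $k$ coordinates of the vectors $v_i$, which proves Item 2.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Put $f=v(F)$. Among the induced subgraphs of $\partial F$ to which $\partial F$ is homomorphic, let $K$ be one with the fewest vertices, and fix a homomorphism $r\colon\partial F\to K$. By minimality, every homomorphism $K\to K$ is a bijection on the vertices, and hence an automorphism. So $K$ is a core, and $\chi(K)\ge\chi(\partial F)>k$. Let $H$ be given by Lemma \ref{lem:key}, and let $(v_i)$ and $\Omega$ be given by Lemma \ref{lem:vectors}. Put $L=\max_i\|v_i\|_1$.

We first define an $H$-free $k$-graph $T$, in the manner of \cite{Behrend,RS}. Let $M,d$ be positive integers, and consider all $k$-tuples $z=(z_1,\dots,z_k)$ of vectors in $\{1,\dots,M\}^d$. Each inner product $\ip{z_a}{z_b}$ is an integer between $1$ and $dM^2$. So there is a set $Z$ of $k$-tuples, all having the same Gram matrix, with
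\begin{equation}\label{eq:Z}
|Z|\ge\frac{M^{kd}}{(dM^2)^{k^2}}\,.
\end{equation}
For $z\in Z$ and $i\in V(K)$ put
$$
x_i(z)=\sum_{a=1}^k v_i(a)z_a\ \in\ \{-LM,\dots,LM\}^d .
$$
The numbers $\Gamma_{ij}=\ip{x_i(z)}{x_j(z)}$ do not depend on $z\in Z$. By Item 2 of Lemma \ref{lem:vectors} we have $\sum_j\Omega_{ij}x_j(z)=0$ for every $i$, and therefore
\begin{equation}\label{eq:zero}
\sum_{i,j}\Omega_{ij}\Gamma_{ij}=0 .
\end{equation}
The vertex set of $T$ is $V(F)\times\{-LM,\dots,LM\}^d$. For each $z\in Z$ we place in $T$ a copy of $F$, in which the role of $u\in V(F)$ is played by $(u,x_{r(u)}(z))$. There are no other edges. If $e$ is an edge of $F$ then $r(e)$ is a $k$-clique of $K$, so by Item 1 of Lemma \ref{lem:vectors} the points $x_{r(u)}(z)$, $u\in e$, determine $z$. Hence these $|Z|$ copies of $F$ are edge-disjoint.

We claim that no homomorphism $\varphi\colon H\to T$ is injective. Write $\varphi(w)=(u(w),x(w))$ and put $\psi(w)=r(u(w))$. Then $\psi$ is a homomorphism $\partial H\to K$. If $w,w'$ lie in a common edge of $H$, then the image of this edge belongs to the copy of $F$ given by some $z\in Z$, so that
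$$
\ip{x(w)}{x(w')}=\ip{x_{\psi(w)}(z)}{x_{\psi(w')}(z)}=\Gamma_{\psi(w)\psi(w')}\,.
$$
Let $\alpha$ be the automorphism given by Item 2 of Lemma \ref{lem:key}, and put $\Omega'_{ij}=\Omega_{\alpha(i)\alpha(j)}$ and $\Gamma'_{ij}=\Gamma_{\alpha(i)\alpha(j)}$. Then $\Omega'$ is a stress of $K$, and by \eqref{eq:zero}, Item 3 of Lemma \ref{lem:key} applies to $\Omega'$, $\Gamma'$ and $x$. So $x$ is constant on some $V_i$, which gives $|\varphi(V_i)|\le f<|V_i|$. This proves that $T$ is $H$-free.

Given a large $n$, take $d=\lceil\sqrt{\log n}\rceil$ and let $M$ be the largest integer with $f(3LM)^d\le n$. Then $v(T)\le n\le f(6LM)^d$ and $M\le e^{\sqrt{\log n}}$. We add isolated vertices to $T$ until it has $n$ vertices. The proof of the claim is unaffected, since it only uses $x$ on vertices that lie in edges of $H$. By \eqref{eq:Z},
$$
\ex^*(n,F,H)\ge|Z|\ge\frac{n^k}{f^k(6L)^{kd}(dM^2)^{k^2}}\ge n^ke^{-c\sqrt{\log n}}\,,
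$$
where $c$ depends only on $F$. \qed

\section{Applications of Theorem \ref{thm:main}}\label{sec:app}

We pass from the Tur\'an problem to the removal lemma by the usual blow-up argument, as in \cite{RS,Alon,GS}. The \emph{$t$-blow-up} of a $k$-graph is obtained by replacing each vertex with a class of $t$ vertices, and each edge with the complete $k$-partite $k$-graph on the corresponding classes.

\begin{lemma}\label{lem:blowup}
Let $h=v(H)$, and let $T$ be an $N$-vertex $H$-free $k$-graph with at least $\varepsilon N^k$ edge-disjoint copies of $F$. Let $G$ be the $t$-blow-up of $T$, and put $n=Nt$. Then $G$ is $\varepsilon$-far from being $F$-free, and it has at most $h^2n^h/N$ copies of $H$.
\end{lemma}

\begin{proof}
Fix one of the edge-disjoint copies of $F$ in $T$, and pick a uniformly random vertex from the class of each of its vertices. We obtain a copy of $F$ in $G$, which contains any given edge of the blow-up of the fixed copy with probability $t^{-k}$. So at least $t^k$ edges must be deleted from this blow-up to make $G$ $F$-free. These blow-ups are edge-disjoint, so in total at least $\varepsilon N^kt^k=\varepsilon n^k$ edges must be deleted.

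An embedding of $H$ into $G$ projects to a homomorphism $H\to T$, which cannot be injective. So it sends two vertices of $H$ to the same class. There are at most $\binom h2n^h/N$ maps $V(H)\to V(G)$ that do so.
\end{proof}

In particular, if $H$ is $F$-abundant with exponent $C$, then $\ex^*(N,F,H)=O(N^{k-1/C})$.

\begin{proof}[Proof of Theorem \ref{thm:abundance}]
Let $H$ and $c$ be given by Theorem \ref{thm:main}. For small $\varepsilon$, put
$$
N=\left\lfloor\exp\big(c^{-2}\log^2(1/\varepsilon)\big)\right\rfloor .
$$
Then $e^{-c\sqrt{\log N}}\ge\varepsilon$, so there is an $N$-vertex $H$-free $k$-graph with at least $\varepsilon N^k$ edge-disjoint copies of $F$. By Lemma \ref{lem:blowup}, each of its blow-ups is $\varepsilon$-far from being $F$-free and has at most $h^2n^h/N$ copies of $H$. For small $\varepsilon$ we have $h^2/N\le\varepsilon^{c'\log(1/\varepsilon)}$ with $c'=1/(2c^2)$.
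\end{proof}

\section{Proof of Lemma \ref{lem:key}}\label{sec:key}

A \emph{random $m$-lift} of a graph $B$ is obtained by replacing each vertex with a set of $m$ vertices, called its \emph{fibre}, and each edge with a uniformly random perfect matching between the two fibres, independently. We need two facts about this model. The first is a weak form of a theorem of Puder, applied to the multigraph with two vertices and $D$ parallel edges.

\begin{theorem}[\cite{Puder}]\label{thm:Puder}
Fix $D\ge3$. With probability tending to $1$ as $m\to\infty$, the sum of $D$ independent uniformly random $m\times m$ permutation matrices has second largest singular value at most $4\sqrt D$.
\end{theorem}

The second follows from the fact, proved by Greenhill, Janson and Ruci\'nski, that the numbers of short cycles in a random lift converge jointly to independent Poisson variables.\footnote{If $B$ is disconnected, apply this to each component.}

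\begin{theorem}[\cite{GJR}]\label{thm:GJR}
For every fixed graph $B$ and integer $g$, the probability that a random $m$-lift of $B$ has no cycle of length at most $g$ tends to a positive limit as $m\to\infty$.
\end{theorem}

Hypergraphs satisfying Items 1 and 2 of Lemma \ref{lem:key} are close relatives of the sparse uniquely colourable graphs of Ne\v{s}et\v{r}il and Zhu \cite{NZ}. We derive both Item 2 and Item 3 from expansion.

\begin{proof}[Proof of Lemma \ref{lem:key}]
We may assume that $g\ge2$. Put $f=v(F)$, $\lambda=1/(4f^2)$ and $D=16/\lambda^2$. Let $B$ be the bipartite graph with sides $V(F)$ and $E(F)\times[D]$, in which $i$ is adjacent to $(e,s)$ if $i\in e$. Take a random $m$-lift of $B$, where $m>f$ is large, and let $V_i$ be the fibre of $i\in V(F)$. A vertex in the fibre of $(e,s)$ has exactly one neighbour in $V_i$ for each $i\in e$, and no other neighbours. We declare each such neighbourhood to be an edge of $H$. Item 1 then holds, and the maximum degree is at most $D\cdot e(F)$. Since $K$ has no isolated vertices, every vertex of $V_i$ with $i\in V(K)$ lies in an edge of $H$.

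For each edge $ij$ of $K$, fix an edge $e$ of $F$ containing $i$ and $j$. For every $s\in[D]$, the paths of length two through the fibre of $(e,s)$ define a perfect matching between $V_i$ and $V_j$. These $D$ matchings are uniformly random and independent. Let $P_{ij}$ be the average of their $V_i\times V_j$ permutation matrices, and put $P_{ji}=P_{ij}^T$. The matrix $P_{ij}$ is doubly stochastic, and its non-zero entries correspond to edges of $\partial H$.

By Theorems \ref{thm:Puder} and \ref{thm:GJR}, for large $m$ we can fix a lift that has no cycle of length at most $2g$, and in which every edge $ij$ of $K$ satisfies
\begin{equation}\label{eq:expansion}
|y^TP_{ij}y'|\le\lambda|y||y'|\qquad\text{for all $y\in\R^{V_i}$, $y'\in\R^{V_j}$ with zero sum.}
\end{equation}
The lift has no $4$-cycle, so the edges of $H$ defined above are distinct, and the lift is the incidence graph of $H$. Hence $H$ has girth greater than $g$. Subtracting from two indicator vectors their means, we deduce from \eqref{eq:expansion} that if $X\subseteq V_i$ and $Y\subseteq V_j$ have sizes $\xi m$ and $\zeta m$, then
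\begin{equation}\label{eq:mixing}
\Big|\frac1m\one_X^TP_{ij}\one_Y-\xi\zeta\Big|\le\lambda\sqrt{\xi\zeta}\,.
\end{equation}

We now prove Item 2. Let $\psi\colon\partial H\to K$ be a homomorphism. For $i\in V(K)$, call a vertex $a$ of $K$ \emph{popular in $V_i$} if more than $\lambda m$ vertices of $V_i$ are mapped to $a$. As $\lambda<1/f$, there is such a vertex for each $i$. Suppose that $ij\in E(K)$, that $a$ is popular in $V_i$, and that $b$ is popular in $V_j$. By \eqref{eq:mixing}, some edge of $\partial H$ joins $V_i\cap\psi^{-1}(a)$ to $V_j\cap\psi^{-1}(b)$, and so $ab\in E(K)$. Thus every choice of popular vertices $\alpha(i)$, $i\in V(K)$, is a homomorphism $K\to K$, and hence an automorphism. Changing a bijection $V(K)\to V(K)$ at one point destroys bijectivity, so the choice is unique.

Put $X_i=\{w\in V_i:\psi(w)\ne\alpha(i)\}$ and $\xi_i=|X_i|/m$. By uniqueness, $\xi_i\le f\lambda$. Fix $i$ with $\xi_i$ maximal, and let $w\in X_i$. If we change the value of $\alpha$ at $i$ to $\psi(w)$, we get a map that is not a bijection, and hence not a homomorphism. So $i$ has a neighbour $j$ in $K$ such that $\psi(w)\alpha(j)\notin E(K)$. All $\partial H$-neighbours of $w$ in $V_j$ must then lie in $X_j$, which means that $(P_{ij}\one_{X_j})(w)=1$. Summing over $w\in X_i$ and using \eqref{eq:mixing}, we get
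$$
\xi_i\le\sum_{j:\,ij\in E(K)}\frac1m\one_{X_i}^TP_{ij}\one_{X_j}\le f(\xi_i^2+\lambda\xi_i)\le f(f+1)\lambda\,\xi_i\le\frac{\xi_i}2 .
$$
So $\xi_i=0$, and all of the sets $X_j$ are empty, as required.

It remains to prove Item 3. For $i\in V(K)$ put
$$
\mu_i=\frac1m\sum_{w\in V_i}x(w),\qquad\sigma_i^2=\frac1m\sum_{w\in V_i}|x(w)-\mu_i|^2 .
$$
Every $w\in V_i$ satisfies $|x(w)|^2=\Gamma_{ii}$, so $\Gamma_{ii}=|\mu_i|^2+\sigma_i^2$. For $ij\in E(K)$, since $P_{ij}$ is doubly stochastic,
$$
\Gamma_{ij}=\frac1m\sum_{w\in V_i,\,w'\in V_j}P_{ij}(w,w')\ip{x(w)}{x(w')}=\ip{\mu_i}{\mu_j}+\beta_{ij},
$$
where
$$
\beta_{ij}=\frac1m\sum_{w\in V_i,\,w'\in V_j}P_{ij}(w,w')\ip{x(w)-\mu_i}{x(w')-\mu_j}.
$$
Applying \eqref{eq:expansion} in each of the $d$ coordinates, followed by the Cauchy--Schwarz inequality, gives $|\beta_{ij}|\le\lambda\sigma_i\sigma_j$. As $\Omega$ is positive semidefinite, $\sum_{i,j}\Omega_{ij}\ip{\mu_i}{\mu_j}\ge0$. Together with \eqref{eq:psd}, this yields
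$$
0=\sum_{i,j}\Omega_{ij}\Gamma_{ij}\ge\sum_i\Omega_{ii}\sigma_i^2-\lambda\Big(\sum_i\sqrt{\Omega_{ii}}\,\sigma_i\Big)^2\ge(1-\lambda f)\sum_i\Omega_{ii}\sigma_i^2 .
$$
Since $\lambda f<1$, we get $\sigma_i=0$ for every $i$ with $\Omega_{ii}>0$. There is such an $i$, and $x$ is constant on $V_i$.
\end{proof}

\section{Upper Bound on the Lov\'asz Number of Abundant Graphs}\label{sec:upper}

We use two standard descriptions of $\theta$. The first is due to Lov\'asz, and the second is the description by strict vector colourings of Karger, Motwani and Sudan.

\begin{theorem}[\cite{Lovasz,KMS}]\label{thm:Lovasz}
Let $G$ be a graph with at least one edge. Then $\theta(G)\ge2$, and the following hold.
\begin{enumerate}
\item $\theta(G)-1$ is the maximum of $\sum_{u\ne v}\Omega_{uv}$ over all stresses $\Omega$ of $G$ with trace $1$.
\item There are unit vectors $(x_u)_{u\in V(G)}$ with $\ip{x_u}{x_v}=-1/(\theta(G)-1)$ for every edge $uv$.
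\end{enumerate}
\end{theorem}

By \eqref{eq:psd} and the Cauchy--Schwarz inequality, a stress of $G$ with trace $1$ satisfies
\begin{equation}\label{eq:l1}
\sum_{u,v}|\Omega_{uv}|\le v(G).
\end{equation}
If $\theta(G)=2$ then adjacent vertices receive opposite vectors, so $G$ has no odd cycle. Hence $\theta(F)>2$ whenever $F$ is not bipartite.

Let $\mu$ be the uniform probability measure on the unit sphere $S\subseteq\R^d$, where $d\ge3$. The inner product of two independent random points of $S$ has density
\begin{equation}\label{eq:density}
p(t)=c_d(1-t^2)^{(d-3)/2},\qquad\text{where }\tfrac12\le c_d\le\sqrt d .
\end{equation}
A subset of $S$ of diameter at most $2r\le1$ lies in a cap $\{x:\ip x{x_0}\ge1-2r^2\}$. So by \eqref{eq:density} its measure is at most $\sqrt d\,(2r)^{d-1}$.

Our construction joins points of $S$ whose inner product is close to a prescribed value. Graphs of this kind were used by Feige, Langberg and Schechtman \cite{FLS} in the study of vector colourings, and by Gowers and Janzer \cite{GJ} to generalize the Ruzsa--Szemer\'edi construction.

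\begin{proof}[Proof of Item 1 of Theorem \ref{thm:theta}]
Put $f=v(F)$, $h=v(H)$ and $\rho=-1/(\theta(F)-1)$, so that $-1<\rho<0$. Let $d$ be large in terms of $F$ and $H$, and put $\eta=2^{-d}$. Partition $S$ into finitely many \emph{cells}, each of positive measure and of diameter at most $\eta$. For large $n$, split $n$ vertices into sets $V_C$, one for each cell $C$, with
$$
\mu(C)n/2\le|V_C|\le2\mu(C)n .
$$
Form a graph $G$ by joining all of $V_C$ to all of $V_{C'}$ whenever there are $x\in C$ and $y\in C'$ with $\rho\le\ip xy\le\rho+\eta$. Since $\rho+\eta<0$, such cells are distinct. Moreover, all points $x\in C$ and $y\in C'$ then satisfy $|\ip xy-\rho|\le3\eta$.

We first show that $G$ is far from being $F$-free. Let $\Gamma$ be the Gram matrix of the vectors given by Item 2 of Theorem \ref{thm:Lovasz} for $F$. Choose $\tau$ uniformly from $[0,\eta]$. The matrix $(1-\tau)\Gamma+\tau I$ is positive semidefinite and has unit diagonal, so it is the Gram matrix of $f$ points of $S$. Apply a uniformly random orthogonal transformation to these points, and call the result $(y_i)_{i\in V(F)}$.

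For an edge $ij$ of $F$, the distribution of $(y_i,y_j)$ is invariant under orthogonal transformations, and so it is determined by the distribution of $\ip{y_i}{y_j}$. The latter is uniform on $[\rho,(1-\eta)\rho]$, an interval of length $\eta|\rho|$ on which $p(t)\ge\frac12(1-\rho^2)^{d/2}$. Therefore $(y_i,y_j)$ has density at most
$$
A=\frac{2}{\eta|\rho|(1-\rho^2)^{d/2}}
$$
with respect to $\mu\times\mu$. Now choose $\varphi(i)$ uniformly from $V_C$, where $C$ is the cell of $y_i$, independently for each $i$. Then $\varphi$ is a homomorphism $F\to G$, and for large $n$ it is injective with probability at least $1/2$. For every edge $ij$ of $F$ and all vertices $a\in V_C$, $b\in V_{C'}$,
$$
\mathbb P[\varphi(i)=a,\ \varphi(j)=b]\le\frac{A\mu(C)\mu(C')}{|V_C||V_{C'}|}\le\frac{4A}{n^2}\,.
$$
So if a set $E$ of edges meets all copies of $F$ in $G$, then $\frac12\le e(F)\cdot2|E|\cdot4A/n^2$. It follows that $G$ is $e^{-c_1d}$-far from being $F$-free, for some $c_1=c_1(F)>0$.

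We now count the copies of $H$. Let $\Omega$ be a stress of $H$ attaining the maximum in Item 1 of Theorem \ref{thm:Lovasz}. Call a tuple $(x_u)\in S^{V(H)}$ \emph{admissible} if $|\ip{x_u}{x_v}-\rho|\le3\eta$ for every edge $uv$ of $H$. For such a tuple, \eqref{eq:l1} and the assumption $\theta(H)\ge\theta(F)$ give
$$
\sum_{u,v}\Omega_{uv}\ip{x_u}{x_v}\le1+\rho(\theta(H)-1)+3\eta h\le3\eta h .
$$
The largest eigenvalue of $\Omega$ is at least $1/h$. If $a$ is a corresponding unit eigenvector, then $\Omega-aa^T/h$ is positive semidefinite, and so $|\sum_ua_ux_u|^2\le3\eta h^2$. Fix a vertex $w$ with $a_w^2\ge1/h$. Then $x_w$ lies within distance $r=\sqrt{3\eta h^3}$ of a point that is determined by the other $x_u$. By Fubini's theorem, the admissible tuples have measure at most $\sqrt d\,(2r)^{d-1}$.

If a homomorphism $H\to G$ sends each $u$ into $V_{C_u}$, then all tuples in $\prod_uC_u$ are admissible. As $\prod_u|V_{C_u}|\le(2n)^h\prod_u\mu(C_u)$, the number of homomorphisms $H\to G$ is at most
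$$
(2n)^h\sqrt d\,\big(12h^3\,2^{-d}\big)^{(d-1)/2}\le e^{-d^2/4}n^h ,
$$
provided that $d$ is large. Given a small $\varepsilon$, we complete the proof by taking $d=\lfloor\log(1/\varepsilon)/c_1\rfloor$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Perkel}]
The Perkel graph $P$ (see \cite{BCN}) has vertex set $\Z_3\times\Z_{19}$. The vertex $(i,x)$ is joined to $(i+1,x+s)$ for every $s\in S_i$, where
$$
S_0=\{1,7,11\},\qquad S_1=\{4,6,9\},\qquad S_2=\{5,16,17\}.
$$
So $P$ is tripartite and $6$-regular. Its spectrum is known, but it is short to recompute. Two facts can be checked directly, working modulo $19$. First, the $18$ differences of distinct elements of the same $S_i$ cover each non-zero residue once. Second, the $54$ numbers $\pm(s_0+s_1+s_2)$ with $s_i\in S_i$ cover each non-zero residue three times. In particular, none of these sums is $0$, so $P$ is triangle-free.

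The adjacency matrix $A$ of $P$ splits into one $3\times3$ Hermitian block for each character $\chi$ of $\Z_{19}$. With $a_i=\sum_{s\in S_i}\chi(s)$, this block has characteristic polynomial
$$
t^3-(|a_0|^2+|a_1|^2+|a_2|^2)\,t-2\,\mathrm{Re}(a_0a_1a_2).
$$
For the trivial character the roots are $6,-3,-3$. For every other character, the two facts above show that the polynomial is $t^3-8t+3=(t+3)(t^2-3t+1)$. So the least eigenvalue of $A$ is $-3$, and $\Omega=(I+A/3)/57$ is a stress of trace $1$ whose off-diagonal entries sum to $2$. Thus $\theta(P)\ge3=\theta(K_3)$, and Item 1 of Theorem \ref{thm:theta} applies.
\end{proof}

\section{Lower Bound on the Lov\'asz Number of Abundant Graphs}\label{sec:lower}

Here we prove Item 2 of Theorem \ref{thm:theta}. Isolated vertices of $F$ affect neither $\theta(F)$ nor $F$-abundance, so we assume that there are none. Let $V(F)=[f]$.

We define graphs $H_R$ whose vertices are coloured by $[f]$. The graph $H_0$ has no vertices. For $R\ge1$, the graph $H_R$ is a disjoint union of $f$ pieces. The $i$th piece consists of a \emph{root} of colour $i$ and of $f$ disjoint copies of $H_{R-1}$. For every $j$ with $ij\in E(F)$, the root is joined to all vertices of colour $j$ in the $j$th copy.

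Equivalently, the vertices of $H_R$ are the sequences $(i_1,j_1,\dots,i_{r-1},j_{r-1},i_r)$ with $1\le r\le R$ and entries in $[f]$, and such a vertex has colour $i_r$. It is adjacent to its extension $(i_1,j_1,\dots,i_r,j_r,\dots,i_s)$ if $i_rj_r\in E(F)$ and $i_s=j_r$, and all edges are of this form.

Item 2 of Theorem \ref{thm:theta} follows at once from the next two claims. The first is proved by repeatedly restricting one colour class to the neighbourhood of a vertex, which is the method of \cite{GSW,GHIM}.

\begin{claim}\label{claim:abundant}
For every $R\ge1$, the graph $H_R$ is $F$-abundant.
\end{claim}

\begin{proof}
A \emph{packing} in an $n$-vertex graph $G$ is a family $\mathcal C$ of embeddings $\varphi\colon F\to G$ with pairwise edge-disjoint images. We write $U_i(\mathcal C)=\{\varphi(i):\varphi\in\mathcal C\}$. Put $t_0(\varepsilon)=1$ and
$$
t_R(\varepsilon)=\Big(\frac\varepsilon2\cdot t_{R-1}\Big(\frac{\varepsilon^2}{4f^2}\Big)^{f}\Big)^{f}.
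$$
We prove by induction on $R$ that if $|\mathcal C|\ge\varepsilon n^2$, then at least $t_R(\varepsilon)n^{v(H_R)}$ homomorphisms $H_R\to G$ map, for every $i$, all vertices of colour $i$ into $U_i(\mathcal C)$. The case $R=0$ is trivial, so let $R\ge1$.

As long as there are $i\in[f]$ and $x\in V(G)$ such that the number of members of the packing with $\varphi(i)=x$ is positive but less than $\varepsilon n/(2f)$, delete these members. We are left with a packing $\mathcal C'$ of size at least $\varepsilon n^2/2$, in which every $x\in U_i(\mathcal C')$ equals $\varphi(i)$ for at least $\varepsilon n/(2f)$ members $\varphi$. If $ij\in E(F)$, then members with the same value of $\varphi(i)$ have distinct values of $\varphi(j)$. Since $i$ has a neighbour in $F$, it follows that $|U_i(\mathcal C')|\ge\varepsilon n/2$.

Map the root of the $i$th piece of $H_R$ to any $x\in U_i(\mathcal C')$. For each $j$ with $ij\in E(F)$, put
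$$
N_j=\{\varphi(j):\varphi\in\mathcal C',\ \varphi(i)=x\},\qquad\mathcal C_j=\{\varphi\in\mathcal C':\varphi(j)\in N_j\}.
$$
The set $N_j$ consists of at least $\varepsilon n/(2f)$ neighbours of $x$, and so $|\mathcal C_j|\ge\varepsilon^2n^2/(4f^2)$. For all other $j$ put $\mathcal C_j=\mathcal C'$, which satisfies the same bound. Map the $j$th copy of $H_{R-1}$ in the piece by applying the induction hypothesis to $\mathcal C_j$. When $ij\in E(F)$, its vertices of colour $j$ are sent into $N_j$, so the edges at the root are preserved. Multiplying the numbers of choices, over all $j$ and all pieces, completes the induction.

If $G$ is $\varepsilon$-far from being $F$-free, then a maximal packing has at least $\varepsilon n^2/e(F)$ members. The function $t_R$ is a monomial with a positive coefficient, and only $O(n^{v(H_R)-1})$ maps $V(H_R)\to V(G)$ fail to be injective. So for a suitable $C=C(F,R)$, all $\varepsilon\le1/2$ and all $n\ge n_0(\varepsilon)$, the graph $G$ has at least $\varepsilon^Cn^{v(H_R)}$ copies of $H_R$.
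\end{proof}

\begin{claim}\label{claim:theta}
For every $R\ge f$ we have $\theta(F)-1\le\big(1+7f^2/\sqrt R\,\big)(\theta(H_R)-1)$.
\end{claim}

\begin{proof}
Put $\rho=-1/(\theta(H_R)-1)$, and assign unit vectors to the vertices of $H_R$ as in Item 2 of Theorem \ref{thm:Lovasz}. We average these vectors along a random branch of $H_R$ to obtain an approximate vector colouring of $F$.

Choose $i_1,j_1,\dots,i_R,j_R\in[f]$ uniformly and independently. Let $X_r$ be the vector of the vertex $(i_1,j_1,\dots,i_r)$, and for $a\in[f]$ put
$$
Y_a=\frac fR\sum_{r=1}^R\one[i_r=a]\,X_r .
$$
The number of $r$ with $i_r=a$ is binomial with parameters $R$ and $1/f$, so $\E|Y_a|^2\le1+f/R$. For an edge $ab$ of $F$ we have $\E\ip{Y_a}{Y_b}=S_{ab}+S_{ba}$, where
$$
S_{ab}=\frac{f^2}{R^2}\sum_{r<s}\E\big[\one[i_r=a,\ i_s=b]\,\ip{X_r}{X_s}\big].
$$
To estimate $S_{ab}$, consider the random vectors
$$
W_r=\one[i_r=a]\,\big(f\cdot\one[j_r=b]-1\big)X_r,\qquad W=W_1+\dots+W_R .
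$$
Given $i_1,j_1,\dots,i_r$, the vector $W_r$ has mean zero. This has two consequences. First, $\E\ip{W_r}{W_s}=0$ for $s<r$, and so
$$
\E|W|^2=\sum_r\E|W_r|^2=R\cdot\frac{f-1}f\le R .
$$
Second, $\E\ip{W_r}{\one[i_s=b]X_s}=0$ for $s\le r$.

If $r<s$, then the event that $i_r=a$ and $j_r=i_s=b$ has probability $f^{-3}$. On this event the two vertices are adjacent in $H_R$, so $\ip{X_r}{X_s}=\rho$. Therefore
$$
\frac fR\,\E\ip W{Y_b}=\frac{f^2}{R^2}\binom R2\cdot f\cdot f^{-3}\rho-S_{ab}=\frac{R-1}{2R}\,\rho-S_{ab}.
$$
By the Cauchy--Schwarz inequality, the left-hand side has absolute value at most $\frac fR\sqrt{R(1+f/R)}\le2f/\sqrt R$. Hence $|S_{ab}-\rho/2|\le3f/\sqrt R$. The same holds for $S_{ba}$, and so
$$
\big|\E\ip{Y_a}{Y_b}-\rho\big|\le6f/\sqrt R\qquad\text{for every }ab\in E(F).
$$
Finally, let $\Omega$ be a stress of $F$ attaining the maximum in Item 1 of Theorem \ref{thm:Lovasz}. Since $\Omega$ is positive semidefinite, \eqref{eq:l1} gives
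$$
0\le\sum_{a,b}\Omega_{ab}\,\E\ip{Y_a}{Y_b}\le1+\frac fR+\rho\,(\theta(F)-1)+\frac{6f^2}{\sqrt R}\,.
$$
Substituting the value of $\rho$ and rearranging proves the claim.
\end{proof}

\end{document}
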